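\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the skewness formula\\ of von Neumann entanglement entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skewness of the entanglement entropy of a random bipartite pure state is determined by an exact formula for the third cumulant, reported by Bianchi and Don\`a and proved by Wei. We give a short, elementary proof of this formula for all subsystem dimensions. A classical determinant identity and two integrations by parts yield a recurrence in the smaller dimension, with the larger dimension held fixed. All polygamma functions are constant along this recurrence, so the third cumulant is found by solving for a cubic polynomial. The proof uses no orthogonal polynomials, correlation kernels, or polygamma summation identities, and it can be checked by hand. The mean and variance formulas are obtained along the way.
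\end{abstract}

\section{Introduction and the main result}

Random pure states are the usual reference for how much entanglement to expect between a quantum system and its environment. In the model of Page~\cite{Page93}, the entanglement entropy is a bounded random variable whose first three cumulants describe its typical value, its spread, and its asymmetry. These cumulants have compact exact expressions, but the existing derivations of the third one are long. The purpose of this paper is to give a short one.

The model is as follows. Let $A$ and $B$ be subsystems of Hilbert space dimensions $m\leq n$, and draw a state uniformly from the unit sphere of $\mathbb{C}^{m}\otimes\mathbb{C}^{n}$. The eigenvalues $\lambda_{1},\dots,\lambda_{m}>0$ of the reduced density matrix of $A$ follow the fixed-trace ensemble~\cite{Page93}
\begin{equation}\label{eq:fte}
f(\bm{\lambda})\propto\delta\Big(1-\sum_{i=1}^{m}\lambda_{i}\Big)\,V^{2}(\bm{\lambda})\prod_{i=1}^{m}\lambda_{i}^{n-m},
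\qquad V(\bm{\lambda})=\prod_{i<j}(\lambda_{j}-\lambda_{i}),
\end{equation}
and the von Neumann entropy is
\begin{equation}
S=-\sum_{i=1}^{m}\lambda_{i}\ln\lambda_{i}.
\end{equation}
We write $\kappa_{l}$ for the $l$-th cumulant of $S$, so that the skewness is $\kappa_{3}/\kappa_{2}^{3/2}$. The cumulants are expressed through the polygamma functions
\begin{equation}
\psi_{j}(z)=\frac{\mathrm{d}^{j+1}}{\mathrm{d}z^{j+1}}\ln\Gamma(z).
\end{equation}

The mean
\begin{equation}\label{eq:k1}
\kappa_{1}=\psi_{0}(mn+1)-\psi_{0}(n+1)-\frac{m-1}{2n}
\end{equation}
was conjectured in~\cite{Page93} and proved in~\cite{Foong94,Ruiz95}. The variance
\begin{equation}\label{eq:k2}
\kappa_{2}=-\psi_{1}(mn+1)+\frac{m+n}{mn+1}\psi_{1}(n+1)-\frac{(m-1)(m+2n-1)}{4n^{2}(mn+1)}
\end{equation}
was conjectured in~\cite{VPO16} and proved in~\cite{Wei17}. The third cumulant was reported by Bianchi and Don\`a~\cite{Bianchi19} and proved by Wei~\cite{Wei20}. In the form stated in~\cite{Wei20}, the result is that \emph{for all integers $1\leq m\leq n$,}
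\begin{align}
\kappa_{3}={}&\psi_{2}(mn+1)-\frac{m^{2}+3mn+n^{2}+1}{(mn+1)(mn+2)}\psi_{2}(n)\nonumber\\
&+\frac{(m^{2}-1)(mn-3n^{2}+1)}{n(mn+1)^{2}(mn+2)}\psi_{1}(n+1)-\frac{(m+1)P}{4n^{3}(mn+1)^{2}(mn+2)},\label{eq:k3}
\end{align}
\emph{where}
\begin{equation*}
P=2m^{3}n+3m^{2}n^{2}+2m^{2}+4mn^{3}+15mn^{2}+12mn-2n^{2}+6n+6.
\end{equation*}
Our main result is a new proof of~\eqref{eq:k3}. It does not assume~\eqref{eq:k1} or~\eqref{eq:k2}.

The proof in~\cite{Wei20} expands three integrals of the Laguerre correlation kernel into nested sums. These are evaluated with several dozen polygamma identities, after which the sums that have no closed form cancel. Huang and Wei~\cite{HW25} later found a method without summations that applies to cumulants of any order. It expands joint cumulants of the ancillary statistics $\sum_{i}x_{i}^{k}$ and $\sum_{i}x_{i}^{k}\ln x_{i}$ into kernel integrals, decouples these by the Christoffel--Darboux formula, and converts three types of resulting integrals back into cumulants. Von Gersdorff~\cite{Gersdorff26} obtains the joint power moments as multiple sums from symmetric group characters. To reach the entropy cumulants, those sums must still be continued to real powers, differentiated, and simplified.

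The work closest to ours in method is that of Huang, Wei, Wei, and Forrester~\cite{HWWF26}. They derive the mean~\eqref{eq:k1} from a Toda equation and a scaling argument, which give a difference equation in $m$ at fixed $n-m$, and they ask whether such methods can reach the higher cumulants. An earlier suggestion to look for difference equations of entropy generating functions appears in~\cite{Wei19T}.

We vary $m$ at fixed $n$ instead. The relevant determinants are then of Toeplitz rather than Hankel type, and their Toda equation can be simplified by an integration by parts. For the cumulants $K_{l}(m)$ of the induced entropy defined in~\eqref{eq:T} below, the outcome is
\begin{equation}\label{eq:rec}
\Delta^{2}K_{1}=1,\qquad
\Delta^{2}K_{2}=1+\frac{2}{m}\frac{\partial K_{1}}{\partial n},\qquad
\Delta^{2}K_{3}=2+\frac{6}{m}\frac{\partial K_{2}}{\partial n},
\end{equation}
where $\Delta^{2}u(m)=u(m+1)-2u(m)+u(m-1)$. Each right-hand side turns out to be at most linear in $m$, so the equations are solved at once. They replace all of the kernel calculations of~\cite{Wei20,HW25}.

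The individual tools are known. The passage to the Wishart--Laguerre ensemble is the one used in~\cite{Page93,Wei17,Wei20}, and differentiation in the dimension parameter is an ingredient of~\cite{HW25}. Combining Toda equations for Toeplitz determinants with integration by parts (Virasoro constraints) is a standard technique for matrix integrals, see Adler and van Moerbeke~\cite{AvM01}. The determinant argument behind~\eqref{eq:cov} is the usual one for the two-dimensional Toda equation, and is applied to the Muttalib--Borodin ensemble in~\cite{HWWF26}. Our contribution is the closed equation~\eqref{eq:toda} for the entropy, its consequence~\eqref{eq:rec}, and the resulting proof.

Section~\ref{sec:rela} relates the cumulants of $S$ to the $K_{l}$ and supplies the initial values at $m=1$. Section~\ref{sec:rec} proves~\eqref{eq:rec}. Section~\ref{sec:sol} solves these equations and deduces~\eqref{eq:k3}. The three classical determinant identities that we use are stated in the appendix.

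\section{Derivation of the third cumulant}

Throughout, $N=mn$. We allow $n$ to be any real number greater than $m-1$, for which~\eqref{eq:fte} still defines a probability distribution.

\subsection{Cumulant relation}\label{sec:rela}

Let $\bm{\theta}\in(0,\infty)^{m}$ follow the Wishart--Laguerre ensemble
\begin{equation}\label{eq:we}
g(\bm{\theta})\propto V^{2}(\bm{\theta})\prod_{i=1}^{m}\theta_{i}^{n-m}\e^{-\theta_{i}}.
\end{equation}
Put $r=\sum_{i}\theta_{i}$ and $\theta_{i}=r\lambda_{i}$. The Jacobian is $r^{m-1}$, so the density of $(r,\bm{\lambda})$ is proportional to $r^{N-1}\e^{-r}f(\bm{\lambda})$. Hence $\bm{\lambda}$ follows~\eqref{eq:fte}, and $r$ is an independent gamma variable of shape $N$.

For a real constant $c$, define the induced entropy
\begin{equation}\label{eq:T}
T=\sum_{i=1}^{m}\theta_{i}(\ln\theta_{i}-c)=r(\ln r-c-S).
\end{equation}
Let $K_{l}=K_{l}(m)$ be its $l$-th cumulant, and set $K_{l}(0)=0$. The constant $c$ serves only to shorten the algebra. It is held fixed when $m$ and $n$ vary, and will be chosen after all derivatives have been taken.

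Consider the function
\begin{equation*}
G(s)=\frac{\Gamma(N+1+s)}{\Gamma(N+1)}\,\E\big[\e^{-s(c+S)}\big]
=\exp\Big(a_{1}s+a_{2}\frac{s^{2}}{2}+a_{3}\frac{s^{3}}{6}+\cdots\Big),
\end{equation*}
where, by the definitions of cumulants and polygamma functions,
\begin{equation}\label{eq:a}
a_{1}=\psi_{0}(N+1)-c-\kappa_{1},\qquad
a_{2}=\psi_{1}(N+1)+\kappa_{2},\qquad
a_{3}=\psi_{2}(N+1)-\kappa_{3}.
\end{equation}
By~\eqref{eq:T}, $T^{k}$ is the $k$-th derivative of $r^{k+s}\e^{-s(c+S)}$ at $s=0$. Since $r$ and $S$ are independent and $\E[r^{k+s}]=\Gamma(N+k+s)/\Gamma(N)$, we have for $k\geq1$
\begin{equation}\label{eq:Tk}
\E\big[T^{k}\big]=N\,\frac{\mathrm{d}^{k}}{\mathrm{d}s^{k}}\Big(G(s)\prod_{j=1}^{k-1}(N+j+s)\Big)\Big|_{s=0}.
\end{equation}
In particular,
\begin{align*}
\E[T]/N&=a_{1},\\
\E[T^{2}]/N&=(N+1)(a_{2}+a_{1}^{2})+2a_{1},\\
\E[T^{3}]/N&=(N+1)(N+2)(a_{3}+3a_{1}a_{2}+a_{1}^{3})+(6N+9)(a_{2}+a_{1}^{2})+6a_{1}.
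\end{align*}
Using $K_{2}=\E[T^{2}]-\E[T]^{2}$ and $K_{3}=\E[T^{3}]-3\E[T^{2}]\E[T]+2\E[T]^{3}$, we obtain
\begin{align}
K_{1}/N&=a_{1},\label{eq:r1}\\
K_{2}/N&=(N+1)a_{2}+a_{1}^{2}+2a_{1},\label{eq:r2}\\
K_{3}/N&=(N+1)(N+2)a_{3}+\big(6(N+1)(a_{1}+1)+3\big)a_{2}+2a_{1}^{3}+9a_{1}^{2}+6a_{1}.\label{eq:r3}
\end{align}

These relations recover $\kappa_{1},\kappa_{2},\kappa_{3}$ from $K_{1},K_{2},K_{3}$. They also give the initial values $K_{l}(1)$. Indeed, for $m=1$ we have $S=0$ and $N=n$, so that $(a_{1},a_{2},a_{3})=(p_{0},p_{1},p_{2})$ with
\begin{equation}\label{eq:p}
p_{0}=\psi_{0}(n+1)-c,\qquad p_{1}=\psi_{1}(n+1),\qquad p_{2}=\psi_{2}(n+1).
\end{equation}

\subsection{Derivation of the difference equations}\label{sec:rec}

For $t\leq0$, let $w(x)=\e^{-x+tx(\ln x-c)}$, and define $\tau_{0}=1$ and
\begin{equation}\label{eq:tau}
\tau_{m}(n,t)=\frac{1}{m!}\int_{(0,\infty)^{m}}W(\bm{\theta})\dd\bm{\theta},\qquad
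W(\bm{\theta})=V^{2}(\bm{\theta})\prod_{i=1}^{m}\theta_{i}^{n-m}w(\theta_{i}).
\end{equation}
The function $x(\ln x-c)$ is bounded below, so $w(x)\leq C\e^{-x}$ locally uniformly in $t\leq0$. By dominated convergence, $\tau_{m}$ is smooth on $n>m-1$, $t\leq0$, and may be differentiated under the integral sign. Derivatives at $t=0$ are one-sided. Since $\tau_{m}(n,t)/\tau_{m}(n,0)=\E[\e^{tT}]$, we have
\begin{equation}\label{eq:Kl}
K_{l}(m)=\partial_{t}^{l}\ln\tau_{m}\big|_{t=0}.
\end{equation}

We shall prove that \emph{for integer $m\geq1$, real $n>m$, and $t\leq0$,}
\begin{equation}\label{eq:toda}
(n-m)(1-t)\,\frac{\tau_{m+1}\tau_{m-1}}{\tau_{m}^{2}}=m+t^{2}\,\partial_{n}\partial_{t}\ln\tau_{m},
\end{equation}
where all three functions are evaluated at the same $(n,t)$. In the proof, $\av{\cdot}$ and $\Cov$ denote mean and covariance under the probability density proportional to $W$, and
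\begin{equation*}
q=\sum_{i=1}^{m}\frac{1}{\theta_{i}},\qquad L=\sum_{i=1}^{m}\ln\theta_{i}.
\end{equation*}

\subsubsection{A determinant identity}

Consider the $(m+1)\times(m+1)$ matrix
\begin{equation*}
M_{ij}=\int_{0}^{\infty}x^{i}\,(-1/x)^{j}\,x^{n-1}w(x)\dd x,\qquad i,j=0,\dots,m,
\end{equation*}
whose entries are finite because $n>m$. In $k$ variables,
\begin{equation*}
V(-1/\theta_{1},\dots,-1/\theta_{k})=V(\theta_{1},\dots,\theta_{k})\prod_{i=1}^{k}\theta_{i}^{1-k}.
\end{equation*}
Andr\'eief's identity~\eqref{eq:And} therefore shows that the leading $k\times k$ minor of $M$ is $\tau_{k}$, for every $k\leq m+1$.

In the leading $m\times m$ minor, replacing row $m-1$ by row $m$ multiplies the integrand by $r$, according to~\eqref{eq:Van}. Likewise, replacing column $m-1$ by column $m$ multiplies it by $-q$. The four minors obtained from $M$ by deleting one of the last two rows and one of the last two columns are thus $\tau_{m}$, $\tau_{m}\av{r}$, $-\tau_{m}\av{q}$, and $-\tau_{m}\av{rq}$. The Desnanot--Jacobi identity~\eqref{eq:DJ} for these rows and columns gives
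\begin{equation}\label{eq:cov}
\frac{\tau_{m+1}\tau_{m-1}}{\tau_{m}^{2}}=\av{r}\av{q}-\av{rq}=-\Cov(r,q).
\end{equation}

\subsubsection{Two integrations by parts}

Since $n>m$, the function $W$ vanishes at $\theta_{i}=0$. It also decays exponentially at infinity, and its first derivatives are integrable against polynomials. Hence no boundary terms arise below.

The operator $D=\sum_{i}\partial/\partial\theta_{i}$ annihilates $V$, so that
\begin{equation*}
DW=\big((n-m)q+tL+m(t-tc-1)\big)W,\qquad Dr=m.
\end{equation*}
The integral of $D\big((r-\av{r})W\big)$ is zero, which says that
\begin{equation}\label{eq:ibp1}
m+(n-m)\Cov(r,q)+t\Cov(r,L)=0.
\end{equation}
Next, $V^{2}(\bm{\theta})\prod_{i}\theta_{i}^{n-m}$ is homogeneous of degree $mn-m$, and $\sum_{i}\theta_{i}\,\partial T/\partial\theta_{i}=T+r$. Therefore
\begin{equation*}
\sum_{i=1}^{m}\frac{\partial}{\partial\theta_{i}}(\theta_{i}W)=\big(mn-(1-t)r+tT\big)W.
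\end{equation*}
Integrating, and using $\av{T}=\partial_{t}\ln\tau_{m}$, we get
\begin{equation}\label{eq:ibp2}
(1-t)\av{r}=mn+t\,\partial_{t}\ln\tau_{m}.
\end{equation}
Finally, $\partial_{n}W=LW$ implies $\Cov(r,L)=\partial_{n}\av{r}$. Applying~\eqref{eq:cov}, \eqref{eq:ibp1}, and~\eqref{eq:ibp2} in turn gives
\begin{equation*}
(n-m)\frac{\tau_{m+1}\tau_{m-1}}{\tau_{m}^{2}}=m+t\,\partial_{n}\av{r}
=m+\frac{t}{1-t}\big(m+t\,\partial_{n}\partial_{t}\ln\tau_{m}\big),
\end{equation*}
which is~\eqref{eq:toda}.

\subsubsection{Expansion in $t$}

The logarithm of~\eqref{eq:toda} reads
\begin{equation}\label{eq:log}
\Delta^{2}\ln\tau_{m}=\ln\frac{m}{n-m}-\ln(1-t)+\ln\Big(1+\frac{t^{2}}{m}\,\partial_{n}\partial_{t}\ln\tau_{m}\Big).
\end{equation}
By~\eqref{eq:Kl}, as $t\to0^{-}$ the last two terms equal
\begin{equation*}
t+\Big(\frac{1}{2}+\frac{\partial_{n}K_{1}}{m}\Big)t^{2}+\Big(\frac{1}{3}+\frac{\partial_{n}K_{2}}{m}\Big)t^{3}+O(t^{4}),
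\end{equation*}
while the Taylor coefficient of $t^{l}$ on the left is $\Delta^{2}K_{l}/l!$. This proves the difference equations~\eqref{eq:rec} for all integers $m\geq1$ and real $n>m$.

\subsection{Solution of the difference equations}\label{sec:sol}

Suppose that $u(0)=0$ and $\Delta^{2}u(m)=\alpha+(m-1)\beta$ for $1\leq m<n$, with $\alpha$ and $\beta$ independent of $m$. Then, by induction on $m$,
\begin{equation}\label{eq:newton}
u(m)=m\,u(1)+\binom{m}{2}\alpha+\binom{m}{3}\beta,\qquad 0\leq m<n+1.
\end{equation}
For integer $n$, this range includes $m=n$. We apply~\eqref{eq:newton} three times, taking the initial values from~\eqref{eq:r1}--\eqref{eq:p}. Note that $\partial_{n}p_{0}=p_{1}$ and $\partial_{n}p_{1}=p_{2}$.

For the first cumulant, $K_{1}(1)=np_{0}$, $\alpha=1$, and $\beta=0$, so
\begin{equation}\label{eq:K1}
\frac{K_{1}}{m}=np_{0}+\frac{m-1}{2}.
\end{equation}
This holds for all real $n>m-1$ and can be differentiated in $n$. For the second cumulant we thus have $\alpha=1+2p_{0}+2np_{1}$ and $\beta=0$, with $K_{2}(1)=n\big((n+1)p_{1}+p_{0}^{2}+2p_{0}\big)$. Hence
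\begin{equation}\label{eq:K2}
\frac{K_{2}}{m}=n(m+n)p_{1}+np_{0}^{2}+(m+2n-1)p_{0}+\frac{m-1}{2},
\end{equation}
again for all real $n>m-1$, and so
\begin{equation*}
\frac{\partial_{n}K_{2}}{m}=n(m+n)p_{2}+(2m+4n-1)p_{1}+p_{0}(2np_{1}+p_{0}+2).
\end{equation*}

No further derivatives are needed. We now fix $n$ and choose $c=\psi_{0}(n+1)$, which makes $p_{0}=0$. The data for the third cumulant become
\begin{align*}
K_{3}(1)&=n(n+1)(n+2)p_{2}+n(6n+9)p_{1},\\
\alpha&=6n(n+1)p_{2}+6(4n+1)p_{1}+2,\\
\beta&=6np_{2}+12p_{1}.
\end{align*}
With $Q=m^{2}+3mn+n^{2}+1$, formula~\eqref{eq:newton} gives
\begin{equation}\label{eq:K3}
\frac{K_{3}}{m}=nQp_{2}+\big(2m^{2}+12mn+6n^{2}-3m-3n+1\big)p_{1}+m-1.
\end{equation}

It remains to return to $S$. Put $b=(m-1)/(2n)$. Comparing~\eqref{eq:K1} and~\eqref{eq:K2} at $p_{0}=0$ with~\eqref{eq:r1} and~\eqref{eq:r2}, we find
\begin{equation}\label{eq:a12}
a_{1}=b,\qquad (N+1)a_{2}=(m+n)p_{1}-b(b+1).
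\end{equation}
By~\eqref{eq:a}, these are the mean~\eqref{eq:k1} and the variance~\eqref{eq:k2}. Substituting~\eqref{eq:K3} and~\eqref{eq:a12} into~\eqref{eq:r3} yields
\begin{align}
(N+1)(N+2)a_{3}
&=\frac{K_{3}}{N}-\Big(6(b+1)+\frac{3}{N+1}\Big)\big((m+n)p_{1}-b(b+1)\big)\nonumber\\
&\quad-2b^{3}-9b^{2}-6b\nonumber\\
&=Qp_{2}+\Big(\frac{3mn-m^{2}+1}{n}-\frac{3(m+n)}{N+1}\Big)p_{1}\nonumber\\
&\quad+4b^{3}+3b^{2}+2b+\frac{3b(b+1)}{N+1}.\label{eq:a3}
\end{align}
Since $\kappa_{3}=\psi_{2}(N+1)-a_{3}$, this is already a closed formula for the third cumulant.

To put it in the form~\eqref{eq:k3}, observe that the coefficient of $p_{1}=\psi_{1}(n+1)$ in~\eqref{eq:a3} is
\begin{equation*}
(m^{2}-1)\Big(\frac{3n}{N+1}-\frac{1}{n}\Big)=-\frac{(m^{2}-1)(mn-3n^{2}+1)}{n(N+1)}.
\end{equation*}
Now write $p_{2}=\psi_{2}(n)+2/n^{3}$. The rational terms of~\eqref{eq:a3}, multiplied by $4n^{3}(N+1)$, are then
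\begin{align*}
&(mn+1)\big(8Q+2(m-1)^{3}+3n(m-1)^{2}+4n^{2}(m-1)\big)+3n(m-1)(m+2n-1)\\
&\quad=(m+1)\big(4mn^{3}+(3m^{2}+15m-2)n^{2}+(2m^{3}+12m+6)n+2m^{2}+6\big)\\
&\quad=(m+1)P.
\end{align*}
Dividing~\eqref{eq:a3} by $(N+1)(N+2)$ and subtracting it from $\psi_{2}(N+1)$ gives~\eqref{eq:k3} for all $1\leq m\leq n$. The proof is complete.

We end with a remark on higher orders, which is not needed above. The coefficient of $t^{l}$ in~\eqref{eq:log} expresses $\Delta^{2}K_{l}$ as a polynomial in the quantities $\partial_{n}K_{j}/m$ with $j<l$. For example,
\begin{equation*}
\Delta^{2}K_{4}=6+\frac{12}{m}\,\partial_{n}K_{3}-\frac{12}{m^{2}}\big(\partial_{n}K_{1}\big)^{2}.
\end{equation*}
Take $c=0$. By~\eqref{eq:Tk}, $K_{l}(1)$ is a polynomial in $n$ and $\psi_{0}(n+1),\dots,\psi_{l-1}(n+1)$. Moreover, a sequence that vanishes at $m=0$ and has a polynomial second difference is a polynomial divisible by $m$. Induction on $l$ therefore shows that $K_{l}/m$ is a polynomial in $m$, $n$, and $\psi_{0}(n+1),\dots,\psi_{l-1}(n+1)$ with rational coefficients. This recovers the existence of closed forms at every order, first proved in~\cite{HW25}, and accounts for the cancellation of the unsimplifiable sums in~\cite{Wei20}.

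\appendix
\numberwithin{equation}{section}

\section{Determinant identities}

Andr\'eief's identity~\cite{Forrester19} states that if all the products $\phi_{i}\chi_{j}$ are integrable with respect to a measure $\mu$, then
\begin{equation}\label{eq:And}
\det\Big(\int\phi_{i}\chi_{j}\dd\mu\Big)_{i,j=1}^{k}
=\frac{1}{k!}\int\det\big(\phi_{i}(x_{j})\big)_{i,j=1}^{k}\det\big(\chi_{i}(x_{j})\big)_{i,j=1}^{k}\prod_{j=1}^{k}\dd\mu(x_{j}).
\end{equation}
It follows by expanding the two determinants on the right.

The Vandermonde determinant in $x_{1},\dots,x_{k}$, and its variant with the last exponent raised by one, are
\begin{equation}\label{eq:Van}
\det\big(x_{j}^{i}\big)_{i=0,\dots,k-1}=V(\bm{x}),\qquad
\det\big(x_{j}^{i}\big)_{i=0,\dots,k-2,\,k}=(x_{1}+\dots+x_{k})\,V(\bm{x}).
\end{equation}
The second formula follows from the first by row operations, because every $x_{j}$ is a root of $\prod_{i}(x-x_{i})=x^{k}-(x_{1}+\dots+x_{k})x^{k-1}+\cdots$.

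For a square matrix $M$, let $M[I|J]$ be the determinant that remains after deleting the rows $I$ and the columns $J$, the empty determinant being $1$. The Desnanot--Jacobi identity~\cite[Sec.~2.3]{Krattenthaler99} states that, for $i\neq j$,
\begin{equation}\label{eq:DJ}
\det M\cdot M[i,j|i,j]=M[i|i]\,M[j|j]-M[i|j]\,M[j|i].
\end{equation}
It is usually written for the first and last indices. The general case follows by applying the same permutation to the rows and the columns.

\end{document}
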